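\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{^{\mathsf{T}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the detection of unstable periodic orbits of arbitrary length with a single stabilising transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we study the detection of unstable periodic orbits (UPOs) of flows by stabilising transformations. For a system with $n_u$ unstable directions, the method of Crofts and Davidchack tries $2^{n_u}n_u!$ or $2^{n_u}$ transformations at each seed and has no guarantee of convergence. We show that its equation for the period can leave a hyperbolic orbit unstable under all of them. After changing that equation, we prove that \emph{one} constant orthogonal transformation, computed at the seed, is enough. The resulting flow converges exponentially to a UPO from every sufficiently long and close return to a Pesin block of a hyperbolic measure. Neither the closeness required nor the rate depends on the period. When the positive Lyapunov exponents are simple, exactly one diagonal matrix of signs does the same, and we give a formula for it. The results hold in Hilbert space, and so apply to hyperbolic measures of the Kuramoto-Sivashinsky equation without truncation.
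\end{abstract}

\section{Introduction}

Our subject is the location of UPOs of an evolution equation
\begin{equation}\label{eq:ode}
\frac{dx}{dt}=v(x),
\end{equation}
which may be a large system of ODEs or a dissipative PDE such as the Kuramoto-Sivashinsky equation (KSE). Periodic orbit theory describes a chaotic attractor through these orbits, and it needs long ones as well as short ones. If $\phi^t$ is the flow map, the task is to find zeros of
\[
g(x,T)=\phi^T(x)-x .
\]
The usual seed is a close return: a pair $(x_0,T_0)$, taken from a chaotic trajectory, at which $g$ is small.

Most searches use Newton-type shooting \cite{Zoldi,Viswanath} or work with a whole discretised loop \cite{Lan,LB}. Very long orbits can be computed \cite{Lasagna}, and verified by shadowing \cite{CKP}. Such methods linearise Eq.~(\ref{eq:ode}) afresh as the search proceeds. Schmelcher and Diakonos (SD) \cite{SD} proposed instead to integrate $dx/ds=Cg$, where the constant matrix $C$, called a stabilising transformation (ST), is meant to turn the UPO into an attractor. This flow cannot come to rest unless $g=0$. The price is that many matrices must be tried; SD use all $2^nn!$ signed permutation matrices of order $n$.

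Crofts and Davidchack reduced this number to $2^{n_u}$ by building STs from known orbits \cite{CD06}. In \cite{CD08} they treated flows by solving
\begin{equation}\label{eq:old}
\frac{dx}{ds}=Cg,\qquad \frac{dT}{ds}=-\alpha\langle v(\phi^T(x)),g\rangle,\qquad \alpha>0,
\end{equation}
and, for seeds from a chaotic trajectory, applied the $2^{n_u}n_u!$ SD matrices within an unstable subspace obtained by singular value decomposition (SVD). For the KSE this found more long orbits than the Newton-Armijo and Levenberg-Marquardt methods. They left open the rigorous analysis of the approach, and asked whether diagonal matrices of signs suffice.

We settle the second question and give the analysis for a corrected scheme. Proposition~\ref{prop:local} shows that Eq.~(\ref{eq:old}) can miss an orbit altogether, even when $n_u=1$, and that a parameter-free equation for $T$ removes the defect. Our main result, Theorem~\ref{thm:main}, is that a single ST then carries a close return to a UPO, with all constants independent of the period. To our knowledge, earlier results on the choice of an ST concern only linear stability at a given orbit. They say nothing about whether a seed lies in its basin, since the derivatives of $g$ grow exponentially with $T$.

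Several ingredients are borrowed. The form of $C$ and the use of the SVD come from \cite{CD08}, and the use of a polar factor from \cite{CD06}. The existence of a periodic orbit near a close return is Katok's closing lemma \cite{Katok}, extended to semiflows on Hilbert spaces by Lian and Young \cite{LY}; our point is that a flow with constant coefficients finds the orbit. Estimates of derivatives in Lyapunov norms along shadowing orbits are used in \cite{Kalinin,KS}. The choice of signs by leading minors goes back to Fisher and Fuller \cite{FF}, and Lemma~\ref{lem:elim} may be seen as a nonlinear relative of their theorem.

\section{Subspace decomposition}\label{sec:sub}

Let $\phi^t$ be a continuous semiflow on a real separable Hilbert space $H$, of finite or infinite dimension, with norm $|\cdot|$. We make the assumptions usual for dissipative parabolic equations (cf.~\cite{LY}).
\begin{itemize}
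\item[(A1)] The map $(t,x)\mapsto\phi^t(x)$ is $C^2$ for $t>0$, and $D\phi^t(x)$ is compact for $t>0$.
\item[(A2)] There is a compact set $\mathcal A$ which each $\phi^t$ maps bijectively onto itself. For $x\in\mathcal A$ the operators $D\phi^t(x)$ are injective, and they are uniformly bounded for $0\le t\le1$.
\end{itemize}
The velocity $v$ is then continuous on $\mathcal A$, and $D\phi^t(x)v(x)=v(\phi^t(x))$. The first two derivatives of $\phi$ are bounded for $\frac12\le t\le3$ and $x$ within a fixed distance of $\mathcal A$.

Let $\Gamma\subset\mathcal A$ be compact. Suppose that, along the orbits through $\Gamma$, we have $v\neq0$ and an invariant splitting into closed subspaces
\begin{equation}\label{eq:split}
H=E^1\oplus\dots\oplus E^r\oplus\R v\oplus E^s,\qquad
\xi=\sum_{i=1}^r\pi^i\xi+\ell(\xi)v+\pi^s\xi ,
\end{equation}
where the $E^i$ have constant finite dimensions. Put $E^u=\bigoplus_iE^i$, $\pi^u=\sum_i\pi^i$ and $n_u=\dim E^u\ge1$. We call $\Gamma$ \emph{regular} if there are constants $K,\gamma>0$ and norms on these orbits, satisfying
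\[
|\xi|_x=\max\{|\pi^1\xi|_x,\dots,|\pi^r\xi|_x,|\ell(\xi)|,|\pi^s\xi|_x\},
\]
with the following properties.
\begin{itemize}
\item[(R1)] The operators $\pi^i$ and $\ell$ are norm continuous on $\Gamma$.
\item[(R2)] $K^{-1}|\xi|\le|\xi|_{\phi^t(x)}\le Ke^{\gamma|t|}|\xi|$ for $x\in\Gamma$ and $t\in\R$.
\item[(R3)] At each point $x$ of these orbits, $D\phi^1(x)$ multiplies the norms by a factor between $e^{\lambda_i(x)-\gamma}$ and $e^{\lambda_i(x)+\gamma}$ on $E^i$, and by at most $e^{-10\gamma}$ on $E^s$. Here $\lambda_i(x)\ge\lambda_{i+1}(x)+10\gamma$ and $\lambda_{r+1}=0$.
\end{itemize}

Such sets are supplied by the multiplicative ergodic theorem \cite{Ruelle,LL}. Call an ergodic invariant probability measure $\mu$ on $\mathcal A$ \emph{hyperbolic} if it is not a point mass, has a positive Lyapunov exponent, and has no zero exponent other than that of $v$. For such $\mu$ the theorem gives a measurable splitting (\ref{eq:split}) on an invariant set of full measure, and exponents $\lambda_1>\dots>\lambda_r>0$. The quantity $t^{-1}\log|D\phi^t\xi|$ tends to $\lambda_i$ as $t\to\pm\infty$, uniformly over unit vectors of $E^i$, and $t^{-1}\log\|D\phi^t|_{E^s}\|$ tends to a negative constant (possibly $-\infty$) as $t\to+\infty$. The following consequence is standard in Pesin theory \cite{BP}, where the sets in (a) are called Pesin blocks.

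\begin{proposition}\label{prop:reg}
(a) A hyperbolic measure gives mass arbitrarily close to one to regular sets.
(b) A uniformly hyperbolic compact invariant set in $\mathcal A$, with $n_u=1$ and no equilibria, is itself regular.
\end{proposition}

\begin{proof}
(a) For small $\gamma$ take the norm $\sup_{t\in\R}e^{-\lambda_it-\gamma|t|}|D\phi^t\xi|$ on $E^i$, and the norm $\sup_{t\ge0}e^{10\gamma t}|D\phi^t\xi|$ on $E^s$. Then (R3) and the left inequality in (R2) hold.

Let $K_1(x)=\sup_{\xi\ne0}|\xi|_x/|\xi|\ge1$. For $0\le t\le1$, the definitions and (A2) bound $|\xi|_x$ by a constant times $|\xi|+|D\phi^t\xi|_{\phi^t(x)}$. Hence $K_1(x)\le\mathrm{const}\cdot K_1(\phi^t(x))$, and $\log K_1\circ\phi^1-\log K_1$ is bounded below. By Birkhoff's theorem, $j^{-1}\log K_1(\phi^j(x))$ has limits as $j\to\pm\infty$ for almost every $x$, and by recurrence they are zero. Thus $\sup_te^{-\gamma|t|}K_1(\phi^t(x))$ is finite almost everywhere. Lusin's theorem gives compact sets of nearly full measure on which it is bounded and (R1) holds.

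(b) Use the same norm on $E^s$, the norm $\sup_{t\ge0}e^{10\gamma t}|D\phi^{-t}\xi|$ on the line $E^u$, and let $e^{\lambda_1(x)}$ be the resulting expansion factor.
\end{proof}

As in \cite{CD08}, we approximate $E^u(x_0)$ by the isometry $V:\R^{n_u}\to H$ whose columns are the leading left singular vectors of $D\phi^q(\phi^{-q}(x_0))$, for an integer $q$. On a regular set the error is uniform. Let $d=\dim(E^1\oplus\dots\oplus E^i)$, and let $\Lambda$ be the sum of $\lambda_i$ over the $q$ steps. By (R2) and (R3), the $d$-th singular value is at least $K^{-2}e^{\Lambda-\gamma q}$. The image of a unit vector has a component of norm at most $K^2e^{\Lambda-8\gamma q}$ in the remaining summands. So the first $d$ columns of $V$ lie within $K^4e^{-7\gamma q}$ of $E^1\oplus\dots\oplus E^i$. Projecting and orthonormalising them, we obtain
\begin{equation}\label{eq:svd}
\|V-V_0\|=O(e^{-7\gamma q}),
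\end{equation}
where $V_0$ is an isometry onto $E^u(x_0)$ whose leading columns span $E^1\oplus\dots\oplus E^i$ for each $i$. We call such a $V_0$ \emph{adapted}.

\subsection{Stabilising transformations}

Given a seed $(x_0,T_0)$, write $J=D\phi^{T_0}(x_0)$, $v=v(x_0)$ and $Q=I-VV\tr$. For an orthogonal matrix $\tilde C$ of order $n_u$, we replace Eq.~(\ref{eq:old}) by
\begin{equation}\label{eq:new}
\frac{dx}{ds}=Cg,\qquad\frac{dT}{ds}=-\langle w,g\rangle,
\end{equation}
where
\[
C=I+V(\tilde C-I)V\tr,\qquad w=\frac{Qv}{|Qv|^2}.
\]
Both $C$ and $w$ are constant, and $C$ is orthogonal. The period now ignores the part of $g$ in the range of $V$. To choose $\tilde C$ we take the SVD of a small matrix:
\begin{equation}\label{eq:polar}
M=V\tr(J-I)V=USW\tr,\qquad\tilde C=-WU\tr .
\end{equation}
The reason for changing the equation for $T$ is already visible at the orbit itself.

\begin{proposition}\label{prop:local}
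Let $x_0$ lie on a hyperbolic periodic orbit of period $T_0$, and let the range of $V$ be the unstable subspace $E^u$ of $J$.

(a) With the choice (\ref{eq:polar}), all solutions of (\ref{eq:new}) starting near $(x_0,T_0)$ converge to the orbit.

(b) If $\tilde C$ is orthogonal and $\langle v,Cv\rangle\det(-M\tilde C)<0$, then $(x_0,T_0)$ is linearly unstable for (\ref{eq:old}), for every $\alpha>0$.
\end{proposition}

\begin{proof}
(a) Near $(x_0,T_0)$ we have $dg/ds=(G+o(1))g$, where
\[
G=(J-I)C-v\langle w,\cdot\rangle .
\]
This operator preserves the chain $E^u\subset F\subset H$, where $F=E^u\oplus\R v$. It acts as $M\tilde C=-USU\tr$ on $E^u$, as $-\langle w,v\rangle=-1$ on $F/E^u$, and as $J|_{E^s}-I$ on $H/F$. Its spectrum therefore lies in the open left half-plane, and $g$ decays exponentially. As the speed is $O(|g|)$, the solution stays nearby and tends to a zero of $g$. By hyperbolicity this zero lies on the orbit.

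(b) Put $w=\alpha v$ in $G$. Its nonzero eigenvalues are those of the linearisation of (\ref{eq:old}). On $F$ the operator $GC^{-1}=J-I-\alpha v\langle Cv,\cdot\rangle$ is block triangular, with diagonal blocks $M$ and $-\alpha\langle v,Cv\rangle$. Hence
\[
\det(-G|_F)=\alpha\langle v,Cv\rangle\det(-M\tilde C)<0,
\]
and $G$ has a positive eigenvalue.
\end{proof}

Suppose that $n_u=1$ and the unstable multiplier is positive, so that $M>0$. Part (b) rules out $\tilde C=1$. For $\tilde C=-1$ we have $\langle v,Cv\rangle=-|v|^2\cos2\vartheta$, where $\vartheta$ is the angle between $v$ and $E^u$. Thus both transformations fail in Eq.~(\ref{eq:old}) wherever $\vartheta<\pi/4$. For example, the system $\dot\varrho=\varrho-1$, $\dot\varphi=2\varrho-1$, $\dot z=-z$, in cylindrical coordinates, has $\tan\vartheta=\frac12$ at every point of its cycle.

The proof of (a) also shows that diagonal matrices of signs cannot stabilise every UPO. Let $M$ be three times a cyclic permutation matrix of order three, so that the unstable multipliers have moduli $4,\sqrt7,\sqrt7$. For every diagonal matrix of signs $\tilde C$, the characteristic polynomial of $M\tilde C$ is $\lambda^3\pm27$, which has a root in the right half-plane. We shall see that typical long orbits behave better.

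\section{Implementation and convergence}

The method has three steps. Obtain $V$ from the trajectory preceding the seed. Integrate its $n_u$ columns once along the close return, which gives $M$ and $\tilde C$. Then solve Eq.~(\ref{eq:new}) from $(x_0,T_0)$. No Poincar\'e section is needed.

\begin{theorem}\label{thm:main}
For every regular set $\Gamma$ there are $\delta,T_{\min},c>0$ with the following property. Suppose that
\[
x_0\in\Gamma,\qquad\phi^{T_0}(x_0)\in\Gamma,\qquad T_0\ge T_{\min},\qquad g_0:=|g(x_0,T_0)|\le\delta,
\]
and that the isometry $V$ is within $\delta$ of an adapted $V_0$.

(a) With the choice (\ref{eq:polar}), the solution of (\ref{eq:new}) starting at $(x_0,T_0)$ exists for all $s\ge0$. It converges to a zero $(x^*,T^*)$ of $g$, with $x^*$ on a UPO, and
\begin{align}
|g(x(s),T(s))|+|x(s)-x^*|+|T(s)-T^*|&\le cg_0e^{-s/2},\label{eq:rate}\\
\max_{1\le t\le T_0}|\phi^t(x^*)-\phi^t(x_0)|&\le cg_0 .\label{eq:shadow}
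\end{align}

(b) Suppose that every $E^i$ is one-dimensional. Then the leading principal minors $\Delta_i$ of $M$ are nonzero, and the conclusions of (a) also hold for
\begin{equation}\label{eq:signs}
\tilde C=-\mathrm{diag}\big(\mathrm{sgn}(\Delta_i/\Delta_{i-1})\big),\qquad\Delta_0=1 .
\end{equation}
The limit point is linearly unstable for each of the other $2^{n_u}-1$ diagonal matrices of signs.
\end{theorem}

There is no upper bound on $T_0$. By Eq.~(\ref{eq:svd}), a transient of fixed length provides a suitable $V$ for all periods.

The difficulty is that $Dg$ is far from constant, even along trajectories which shadow the seed. We first isolate a weaker property which forces convergence, and then show that $g$ has it.

\subsection{Nonlinear elimination}

Let $Z_k$ be a Hilbert space, and let $Z_i=\R$ for $i<k$ and for $i=k+1$. Products carry the maximum norm $\|\cdot\|$, and a dot now denotes $d/ds$.

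\begin{lemma}\label{lem:elim}
Given $k$ and $b\ge1$, there are $\eps_0,c_0>0$ such that the following holds for all $\sigma_1\ge\dots\ge\sigma_k\ge1$. Let $R:\prod_{i\le k+1}Z_i\to\prod_{i\le k}Z_i$ be $C^1$, and suppose that, for all $X$ and $\xi$, the vector $\eta=DR(X)\xi$ satisfies
\begin{equation}\label{eq:H1}
|\eta_i-\sigma_i\xi_i|\le\eps_0(\|\eta\|+\sigma_i\|\xi\|),\qquad i\le k.
\end{equation}
Let $X(s)$, $0\le s<s_1$, be a $C^1$ curve along which
\begin{equation}\label{eq:H2}
\|\dot X\|\le b\|R\|,\qquad|\dot X_i+R_i|\le b\max_{j>i}|R_j|+\eps_0\|R\|,\qquad i\le k,
\end{equation}
an empty maximum being zero. Then $\|R(X(s))\|\le c_0e^{-s/2}\|R(X(0))\|$.
\end{lemma}

\begin{proof}
We claim that, for $i\le k$, the set $\mathcal M_i=\{R_1=\dots=R_{i-1}=0\}$ is a $C^1$ graph over all values of $(X_i,\dots,X_{k+1})$. This is trivial for $i=1$. Assume it for $i$, and let $R^i$ be the restriction of $R$ to $\mathcal M_i$, as a function of those variables.

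Let $\xi$ be tangent to $\mathcal M_i$, and put $\zeta=(\xi_i,\dots,\xi_{k+1})$ and $N=\|\eta\|+\sigma_i\|\xi\|$. For $j<i$ we have $\eta_j=0$ and $\sigma_j\ge\sigma_i$, so (\ref{eq:H1}) gives $\sigma_i|\xi_j|\le\eps_0N$. For $j\ge i$ it gives $|\eta_j-\sigma_j\xi_j|\le\eps_0N$. Hence $N\le2\sigma_i\|\zeta\|+2\eps_0N$. If $\eps_0\le\frac16$, then $N\le3\sigma_i\|\zeta\|$, and so
\begin{equation}\label{eq:schur}
|DR^i_j\,\zeta-\sigma_j\xi_j|\le3\eps_0\sigma_i\|\zeta\|,\qquad j\ge i.
\end{equation}
For $i<k$ it follows that $\partial R^i_i/\partial X_i\ge\sigma_i/2$. The equation $R^i_i=0$ thus has a unique solution $X_i$, which is a $C^1$ function of the later variables. This proves the claim.

Put $y_i=R^i_i(X_i,\dots,X_{k+1})$. To pass from $R^i$ to $R^{i+1}$ we move $X_i$ by at most $2|y_i|/\sigma_i$. By (\ref{eq:schur}), this changes each component with $j>i$ by at most $6\eps_0|y_i|$. Therefore
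\begin{equation}\label{eq:Ry}
\|R-y\|\le6k\eps_0\|y\|.
\end{equation}
Along the curve, (\ref{eq:schur}) also gives $|\dot y_i/\sigma_i-\dot X_i|\le3\eps_0\|\dot X\|$. Let $Y=\max_i(4b)^i|y_i|$. Using (\ref{eq:H2}) and (\ref{eq:Ry}), we find for small $\eps_0$ that
\begin{equation}\label{eq:key}
|\dot y_i/\sigma_i+y_i|\le b\max_{j>i}|y_j|+O(\eps_0)\|y\|\le\tfrac12(4b)^{-i}Y,
\end{equation}
where the implied constant depends only on $k$ and $b$. At any index attaining the maximum $Y$, the right side is $|y_i|/2$, so $d|y_i|/ds\le-\sigma_i|y_i|/2\le-|y_i|/2$. Thus $Y(s)\le e^{-s/2}Y(0)$. By (\ref{eq:Ry}), $Y$ is comparable to $\|R\|$.
\end{proof}

Condition (\ref{eq:H1}) is too weak for Newton's method with a frozen Jacobian. It is satisfied by
\[
DR=\begin{pmatrix}\sigma_1&-\eps_0\sigma_1\\ \eps_0\sigma_1&\sigma_2-\eps_0^2\sigma_1\end{pmatrix},
\]
yet $\mathrm{diag}(\sigma_1,\sigma_2)^{-1}DR$ has trace $2-\eps_0^2\sigma_1/\sigma_2$, which is negative when $\sigma_1\gg\sigma_2$. It matters that the ST does not try to undo the stretching.

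\subsection{The Jacobian near a close return}

Fix a seed as in Theorem~\ref{thm:main} and a small number $\rho>0$. Let
\[
\eps=\rho+\delta+\mathrm{osc}(\delta)+e^{-\gamma T_{\min}},
\]
where $\mathrm{osc}$ is a modulus of continuity for $v$, $\ell$ and the $\pi^i$ on $\Gamma$. From now on $\eps$ is assumed small, and $c$ and all implied constants depend only on the semiflow and on $\Gamma$ with its splitting and norms. In particular they do not depend on $\rho$, $\delta$ or the seed.

Put $p=\lfloor T_0\rfloor-1$, $\theta=T_0-p\in[1,2)$, $x_j=\phi^j(x_0)$, $x_+=\phi^{T_0}(x_0)$ and $m_j=\min(j,p-j)$. We write $|\cdot|_j$ and $\ell_j$ for the norm and the functional at $x_j$. Since both $x_0$ and $x_+$ lie in $\Gamma$, (R2) gives $K^{-1}|\xi|\le|\xi|_j\le ce^{\gamma m_j}|\xi|$ for $0\le j\le p$.

Let $\Phi=D\phi^p(x_0)$, and let $J_u=\pi^uJ$ act on $E^u=E^u(x_0)$, the projection being taken at $x_0$. We have $J=D\phi^\theta(x_p)\Phi$ and $D\phi^{p+2}(x_0)=D\phi^{2-\theta}(x_+)J$. Hence (A2) and (R1)--(R3) give, for $a\in E^u$,
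\begin{equation}\label{eq:Ju}
c^{-1}|\Phi a|\le|Ja|\le c|\Phi a|,\qquad Ja=J_ua+O(\eps|Ja|),\qquad\|J_u^{-1}\|=O(\eps).
\end{equation}

A displacement along the flow does not decay, so we remove it by adjusting the length of each step. For $0\le j<p$ define
\[
f_j(z)=\phi^{1-\ell_j(z)}(x_j+z)-x_{j+1},\qquad\text{and put}\qquad f_p(z,h)=\phi^{\theta+h}(x_p+z)-x_+ .
\]
The derivative $L_j=Df_j(0)$ equals $D\phi^1(x_j)$ on $E^u\oplus E^s$ and annihilates $v(x_j)$.

Let $\rho_j=\rho e^{-7\gamma m_j}$, and let $\beta$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define on all of $H$
\[
\hat f_j(z)=L_jz+\beta(|z|/\rho_j)\,(f_j(z)-L_jz).
\]
For $|z|\le2\rho_j$ we have $\|D^2f_j\|\le ce^{2\gamma m_j}$, so $\|D\hat f_j-L_j\|\le ce^{2\gamma m_j}\rho_j$ everywhere. Changing norms,
\begin{equation}\label{eq:small}
|(D\hat f_j(z)-L_j)\xi|_{j+1}\le c\rho e^{-4\gamma m_j}|\xi|_j\qquad\text{for all }z,\xi.
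\end{equation}
Likewise, multiplying the nonlinear part of $f_p$ by $\beta(|z|/\rho)\beta(|h|/\rho)$ gives a map $\hat f_p$ with $D\hat f_p=Df_p(0,0)+O(\rho)$ everywhere.

For $(z,\tau)\in H\times\R$, set $z_0=z$, $z_{j+1}=\hat f_j(z_j)$, $h=\tau+\sum_{j<p}\ell_j(z_j)$ and
\[
\hat g(z,\tau)=x_+-x_0+\hat f_p(z_p,h)-z .
\]
Let $\mathcal T$ be the open neighbourhood of the origin on which $|h|<\rho$ and $|z_j|<\rho_j$ for $0\le j\le p$. There the cut-offs have no effect and the step lengths add up to $T_0+\tau$, so that
\[
\hat g(z,\tau)=g(x_0+z,T_0+\tau)\qquad\text{on }\mathcal T .
\]

\begin{lemma}\label{lem:dist}
Let $\eta$ be the derivative of $\hat g$, at any point, in the direction $(\xi,\tau)$, and put $N=|\xi|+|\tau|+|\eta|$. Then there is $a\in E^u$ such that
\begin{equation}\label{eq:dist}
\eta=J_ua+\tau v-\pi^s\xi+O(\eps N),\qquad a=\pi^u\xi+O(\eps|\xi|).
\end{equation}
Moreover, for all $(z,\tau)$ and $0\le j\le p$,
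\begin{equation}\label{eq:apriori}
e^{7\gamma m_j}|z_j|_j+|h|\le c\big(|z|+|\tau|+|\hat g(z,\tau)-\hat g(0,0)|\big).
\end{equation}
\end{lemma}

\begin{proof}
We treat both statements at once. For the first, let $\xi_j$ and $h'$ be the variations of $z_j$ and $h$. For the second, take $\xi=z$, $\xi_j=z_j$, $h'=h$ and $\eta=\hat g(z,\tau)-\hat g(0,0)$. In either case (\ref{eq:small}) gives
\[
\xi_0=\xi,\qquad\xi_{j+1}=L_j\xi_j+\nu_j,\qquad|\nu_j|_{j+1}\le c\rho e^{-4\gamma m_j}|\xi_j|_j .
\]

\emph{A maximum principle.} Let $\omega_0,\dots,\omega_p$ be positive weights with ratios $\omega_{j+1}/\omega_j\ge e^{-7\gamma}$. Suppose that the summands of (\ref{eq:split}) fall, independently of $j$, into two classes. On the fast ones $L_j$ multiplies norms by at least $e^\gamma\omega_{j+1}/\omega_j$, and on the slow ones by at most $e^{-\gamma}\omega_{j+1}/\omega_j$. Then, for small $\rho$, the sequence $|\xi_j|_j/\omega_j$ is largest at $j=0$ or $j=p$. Indeed, consider a nonzero interior term. If $|\xi_j|_j$ is attained on a fast summand, the next term is larger. If it is attained on a slow one, the previous term is larger.

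Fix $i\le r$ and let $\Lambda_j=\sum_{l<j}\lambda_i(x_l)$. By (R3) the principle applies to the weights $e^{-7\gamma m_j}$ and to $\omega^\pm_j=e^{\Lambda_j\pm2\gamma j}$. It yields
\begin{equation}\label{eq:max}
|\xi_j|_j\le ce^{-7\gamma m_j}(|\xi|+|\xi_p|),\qquad
|\xi_j|_j\le c\,\omega^\pm_j\big(|\xi|+|\xi_p|/\omega^\pm_p\big).
\end{equation}

\emph{The unstable components.} By variation of constants,
\[
\pi^i\xi_p-\Phi\pi^i\xi=\sum_{j<p}D\phi^{p-j-1}(x_{j+1})\,\pi^i\nu_j=\Phi a'+\Phi a'',
\]
where $a',a''\in E^i(x_0)$ collect the terms with $j\le p/2$ and $j>p/2$ respectively. We use (\ref{eq:max}) with $\omega^+$ for the first group and with $\omega^-$ for the second. This leaves geometric series with ratio $e^{-\gamma}$, so
\begin{align*}
|a'|&\le c\sum_{j\le p/2}e^{-\Lambda_j+\gamma j}|\nu_j|_{j+1}\le c\rho\big(|\xi|+|\xi_p|/\omega_p^+\big),\\
|\Phi a''|&\le c\sum_{p/2<j<p}e^{\Lambda_p-\Lambda_j+\gamma(p-j)}|\nu_j|_{j+1}\le c\rho\big(\omega_p^-|\xi|+|\xi_p|\big).
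\end{align*}
On $E^i$ the map $\Phi$ stretches by a factor between $c^{-1}\omega_p^-$ and $c\,\omega_p^+$. So, according to which term in the bracket is larger, each of $a'$ and $a''$ either has norm $O(\rho|\xi|)$ or has an image under $\Phi$ of norm $O(\rho|\xi_p|)$. Let $a$ be the sum of $\pi^u\xi$ and all the vectors of the first kind, over all $i$.

\emph{The other components.} We have $\ell_{j+1}(\xi_{j+1})=\ell_{j+1}(\nu_j)$ and $|\pi^s\xi_p|_p\le e^{-10\gamma p}|\xi|_0+\sum_j|\nu_j|_{j+1}$. By (\ref{eq:max}), the last sum is at most $c\rho(|\xi|+|\xi_p|)$. Altogether,
\[
\xi_p=\Phi a+O\big(\eps(|\xi|+|\xi_p|)\big),\qquad h'=\tau+\ell(\xi)+O\big(\eps(|\xi|+|\xi_p|)\big).
\]
Applying the last map $\hat f_p$, and using $v(x_+)=v+O(\eps)$, we get
\[
\eta+\xi=Ja+(\tau+\ell(\xi))v+O\big(\eps(|\xi|+|\tau|+|\xi_p|)\big).
\]
With (\ref{eq:Ju}), these relations give $|\xi_p|\le cN+c\eps|\xi_p|$. Hence $\xi_p$, $h'$ and $Ja$ are $O(N)$, and (\ref{eq:apriori}) follows from (\ref{eq:max}). Also $\eta=J_ua-\pi^u\xi+\tau v-\pi^s\xi+O(\eps N)$. Replacing $a$ by $a-J_u^{-1}\pi^u\xi$ gives (\ref{eq:dist}).
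\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $C_0$ and $w_0$ be defined like $C$ and $w$, with $V_0$ in place of $V$ and the same $\tilde C$. Since $\ell(v-V_0V_0\tr v)=1$, this vector has length at least $1/K$. Thus $w_0=O(1)$, $w=w_0+O(\eps)$ and $C=C_0+O(\eps)$. Furthermore
\begin{equation}\label{eq:C0}
C_0E^u=E^u,\qquad\pi^sC_0=\pi^s,\qquad\langle w_0,\eta\rangle=\ell(\eta)+\langle w_0,\pi^s\eta\rangle .
\end{equation}
Put $M_0=V_0\tr J_uV_0$. The map $J$ is bounded by $c$ on $\R v\oplus E^s$, and $\pi^uV=V_0(I+O(\eps))$. By (\ref{eq:Ju}), $V\tr JV_0=(I+O(\eps))M_0$. Terms of size $O(1)$ can be absorbed, because $\|M_0^{-1}\|=O(\eps)$, and so
\begin{equation}\label{eq:M}
M=(I+O(\eps))\,M_0\,(I+O(\eps)).
\end{equation}

\emph{Choice of bases.} We construct isomorphisms $A,B:E^u\to\R^{n_u}$, bounded by $c$ together with their inverses, and $S=\mathrm{diag}(\sigma_i)$ with $\sigma_1\ge\dots\ge\sigma_{n_u}>0$, such that
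\begin{itemize}
\item[(i)] $BJ_uA^{-1}=(I+O(\eps))\,S\,(I+O(\eps))$;
\item[(ii)] $AC_0B^{-1}$ is upper triangular, with diagonal entries $-1$.
\end{itemize}
Note that (i) and (\ref{eq:Ju}) force $\sigma_{n_u}\ge1$.

In case (a), take $U,S,W$ from (\ref{eq:polar}), and let $A=W\tr V_0\tr$ and $B=U\tr V_0\tr$. Then (i) follows from (\ref{eq:M}), and $AC_0B^{-1}=W\tr\tilde CU=-I$.

In case (b), let $e_i$ be a unit vector spanning $E^i(x_0)$, and let $A$ give coordinates in this basis. By (R1), $Je_i=d_i\sigma_i(e_i+O(\eps))$, where $\sigma_i=|Je_i|$ and $d_i=\pm1$. By (R3) and (\ref{eq:Ju}), $\sigma_i/\sigma_{i+1}\ge c^{-1}e^{8\gamma p}>1$. So (i) holds with $B=\Sigma A$, where $\Sigma=\mathrm{diag}(d_i)$. Since $V_0$ is adapted, $\Theta=V_0\tr A^{-1}$ is upper triangular. As $AC_0B^{-1}=\Theta^{-1}\tilde C\Theta\Sigma$, (ii) holds for $\tilde C=-\Sigma$.

To identify the signs, write (\ref{eq:M}) as $M=(\Theta+O(\eps))\,\Sigma S\,(\Theta^{-1}+O(\eps))$. The leading minor is the only nonzero minor of order $i$ in the first $i$ columns of $\Theta^{-1}$. The Cauchy-Binet formula therefore gives $\Delta_i=(1+O(\eps))\prod_{l\le i}d_l\sigma_l$. Hence $-\Sigma$ is the matrix (\ref{eq:signs}).

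\emph{Decay of the residual.} We apply Lemma~\ref{lem:elim} with $k=n_u+2$, $Z_k=E^s$, $\sigma_{k-1}=\sigma_k=1$ and
\[
X=(A\pi^uz,\ \tau,\ \pi^sz,\ \ell(z)),\qquad R=(B\pi^u\hat g,\ \ell(\hat g),\ -\pi^s\hat g).
\]
By (\ref{eq:dist}) and (i), after multiplying by the inverse of the left factor in (i),
\begin{gather*}
B\pi^u\eta=S\big(A\pi^u\xi+O(\eps|\xi|)\big)+O(\eps N),\\
\ell(\eta)=\tau+O(\eps N),\qquad-\pi^s\eta=\pi^s\xi+O(\eps N).
\end{gather*}
This is (\ref{eq:H1}) with $O(\eps)$ in place of $\eps_0$.

While $(z,\tau)=(x-x_0,T-T_0)$ stays in $\mathcal T$, Eqs.~(\ref{eq:new}) and (\ref{eq:C0}) give $\|\dot X\|=O(\|R\|)$. Up to errors $O(\eps\|R\|)$, they also give
\begin{gather*}
(\dot X_i)_{i\le n_u}=AC_0B^{-1}(R_i)_{i\le n_u}+O(|R_{k-1}|+|R_k|),\\
\dot X_{k-1}=-R_{k-1}+O(|R_k|),\qquad\dot X_k=-R_k .
\end{gather*}
By (ii) this is (\ref{eq:H2}), with $b$ independent of $\eps$ and of the seed. The new equation for $T$ is used here: it keeps $R_1,\dots,R_{n_u}$ out of $\dot X_{k-1}$.

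Fix $\rho$, $T_{\min}$ and a bound on $\delta$ so that $\eps$ is small enough for Lemma~\ref{lem:elim}. While the solution is in $\mathcal T$, we then have $|g|\le cg_0e^{-s/2}$ and, by integration, $|z|+|\tau|\le cg_0$. Now (\ref{eq:apriori}) gives
\begin{equation}\label{eq:inside}
|z_j|+|z_j|_j\le cg_0e^{-7\gamma m_j},\qquad|h|\le cg_0 .
\end{equation}
Decrease $\delta$ until $c\delta\le\rho/2$. The solution has bounded speed and is confined to a closed subset of $\mathcal T$, so it exists for all $s$. Its speed is $O(g_0e^{-s/2})$. It therefore converges to a zero $(x^*,T^*)$ of $g$, and (\ref{eq:rate}) holds.

\emph{The limit.} At the limit point, $\phi^{j-h_j}(x^*)=x_j+z_j$, where $h_j=\sum_{l<j}\ell_l(z_l)=O(g_0)$ by (\ref{eq:inside}). For $j+1\le t\le j+2$ we obtain
\[
\phi^t(x^*)=\phi^{t-j+h_j}(x_j+z_j)=\phi^t(x_0)+O(g_0),
\]
which proves (\ref{eq:shadow}). In the same way the velocity at $x^*=\phi^{\theta+h}(x_p+z_p)$ is $v(x_+)+O(g_0)$. As $|v(x_+)|\ge1/K$, the point $x^*$ is not an equilibrium.

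Take $\tau=0$ in (\ref{eq:dist}), and let $\xi$ lie in the cone $|\xi-\pi^u\xi|\le|\pi^u\xi|$. Then $|\xi|=O(\eps|J_ua|)$, and $D\phi^{T^*}(x^*)\xi=\eta+\xi=J_ua+O(\eps|J_ua|)$. The monodromy operator thus preserves the cone and at least doubles lengths in it, so the orbit is unstable.

\emph{The other signs.} For any other diagonal matrix of signs, $AC_0B^{-1}$ is upper triangular and has the diagonal entry $+1$ at some indices, which we call bad. Repeat the proof of Lemma~\ref{lem:elim} for the linearised flow, with $R$ replaced by its derivative at the limit point. We get (\ref{eq:key}), with $\dot y_i/\sigma_i-y_i$ on the left when $i$ is bad. So, at an index attaining $Y$, $|y_i|$ grows at rate at least $\frac12$ if $i$ is bad, and decreases otherwise.

Choose a bad $i$, and start at the point of $\mathcal M_i$ with $X_i=1$ and $X_j=0$ for $j>i$. There $y_i$ is the only nonzero component of $y$. The maximum can never pass to an index which is not bad, and hence $Y(s)\ge e^{s/2}Y(0)>0$. \qed

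\subsection{Kuramoto-Sivashinsky equation}

Consider, as in \cite{CD08}, the odd $L$-periodic solutions of
\[
u_t=-\tfrac12(u^2)_x-u_{xx}-u_{xxxx},
\]
and let $H$ be the space of odd periodic functions in $L^2(0,L)$. For every $L$ there is a compact global attractor $\mathcal A$ \cite{NST}. The rest of (A1) and (A2) consists of the standard smoothing and backward uniqueness properties of the equation and its linearisation \cite{Henry,Temam}. Our results thus apply to the PDE itself. In particular, the method recovers the statistics of any hyperbolic measure from one typical trajectory.

\begin{corollary}
Let $\mu$ be a hyperbolic measure for the KSE, or for any semiflow satisfying (A1) and (A2). For $\mu$-almost every $x_0$ there are times $T_n\to\infty$ such that the flow (\ref{eq:new}), (\ref{eq:polar}), with $V$ taken from a sufficiently long transient, converges from $(x_0,T_n)$ to a UPO $(x_n^*,T_n^*)$. For every continuous $\psi:H\to\R$,
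\[
\frac1{T_n^*}\int_0^{T_n^*}\psi(\phi^t(x_n^*))\,dt\longrightarrow\int\psi\,d\mu .
\]
\end{corollary}

\begin{proof}
Almost every $x_0$ is generic for $\mu$ and lies in a regular set $\Gamma$. By Poincar\'e recurrence we may also assume that $\phi^{T_n}(x_0)\in\Gamma$ and $\phi^{T_n}(x_0)\to x_0$ for some $T_n\to\infty$. Theorem~\ref{thm:main} applies for large $n$. Integrate over the period $[1,T_n^*+1]$. By (\ref{eq:shadow}) and compactness of $\mathcal A$, the integrand is uniformly $\psi(\phi^t(x_0))+o(1)$ on $[1,T_n]$. By continuity of the semiflow it is bounded on the remaining interval, whose length is at most two.
\end{proof}

\subsection{Comparison of the methods}

For $n_u=1,2,3,4$, the scheme of \cite{CD08} integrates $2$, $8$, $48$ and $384$ associated flows from each close return. Here one flow is integrated. Selecting it costs $n_u$ extra solutions of the variational equation, which is a part of one Jacobian evaluation, and there is no parameter $\alpha$ to tune. By (\ref{eq:rate}), a tolerance $\mathrm{tol}$ is met once $s\ge2\log(cg_0/\mathrm{tol})$, whatever the period. The other transformations may still lead from the same seed to different orbits, as observed in \cite{CD08}, but they are not needed to close the return.

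These statements concern the exact flow (\ref{eq:new}). It remains stiff, and evaluating $g$ needs a precision that grows with $T$, as in any single shooting method. We give no bound on the number of steps taken by a particular integrator, and we report no numerical experiments.

\section{Conclusions and further work}

We have shown that, with a corrected equation for the period, one constant orthogonal ST per seed is sufficient. It stabilises any hyperbolic periodic orbit locally, and it converges from close returns to a regular set uniformly in the period. Regular sets carry nearly all the mass of any hyperbolic measure, and they include whole uniformly hyperbolic sets when $n_u=1$. Diagonal matrices of signs do not stabilise every UPO. When the positive exponents are simple, however, exactly one of them works for each long close return to a regular set.

The constants in Theorem~\ref{thm:main} depend on the regular set. Hyperbolicity of the measure is a hypothesis, which we have not verified for the KSE at the system sizes used in \cite{CD08}. Two natural next steps are to design an integrator for Eq.~(\ref{eq:new}) which exploits the ordering of time scales in Lemma~\ref{lem:elim}, and to treat relative periodic orbits, where a continuous symmetry adds further neutral directions.

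\end{document}
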